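# Gaps between saddle connection directions: sharp regularity, and a tail exponent given by the rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Sanchez proved that the joint distribution of $m$ gaps between saddle connection directions is Lipschitz away from the boundary and is absolutely continuous for $m\le2$. They asked whether the Lipschitz bound extends to the boundary, and whether absolute continuity holds for intermediate $m\ge3$. We answer both questions for every ergodic $\mathrm{SL}(2,\mathbb R)$-invariant measure. We also show that the probability of a gap larger than $t$ is asymptotic to $c\,t^{-r-1}$, where $r$ is the rank of the support. For Masur–Veech measures, the gap density is continuous, and is real analytic outside a finite set.

## 1. Introduction

Let $\mu$ be an ergodic $\mathrm{SL}(2,\mathbb R)$-invariant probability measure on a stratum of unit-area translation surfaces of genus $g\ge2$. Let $\mathcal M_1$ be its support and $r$ its rank (see §2). For a Masur–Veech measure, $r=g$.

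Write $\Lambda_\omega$ for the set of holonomy vectors of saddle connections of $\omega$, and $s(v)=v_y/v_x$. The slopes
$$\xi(\omega)=\{s(v):v\in\Lambda_\omega,\ 0<v_x<1\}=\{\cdots<s_0<s_1<\cdots\}$$
form a stationary point process of intensity $\lambda\in(0,\infty)$. For a set $J$ of $m$ integers, the *joint gap law* $P_J$ is defined by the Palm formula
$$\lambda|I|\,P_J(B)=\int\#\{i: s_i\in I,\ (s_{i+j+1}-s_{i+j})_{j\in J}\in B\}\,d\mu, \tag{1}$$
where $I$ is any bounded interval. Let $G_J$ be its distribution function. All its one-dimensional marginals have the same distribution function $G$.

### Previous results

Athreya and Chaika [AC] proved that almost every surface has a limiting gap distribution. They showed that it charges every neighbourhood of $0$ for Masur–Veech measures, and that it vanishes near $0$ for Veech surfaces.

The best general results are those of Fu and Sanchez [FS, Theorems 2 and 3, §5].

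- $G_J$ is the limiting joint distribution of the gaps between directions of saddle connections of length at most $R$, rescaled by $R^2$, on $\mu$-almost every surface. For general $\mu$ they assume an equidistribution hypothesis $(*)$.
- $G_J$ is continuous, and is Lipschitz on $[a,\infty)^m$ with constant $2e(2+1/a)$. It is positive on $(0,\infty)^m$ for Masur–Veech measures.
- $P_J$ is absolutely continuous for $m\le2$, and is not for $m\ge\dim_{\mathbb R}\mathcal M_1$.
- $1-G(t)=o(1/t)$.

Except for Veech surfaces, they leave open both Lipschitz continuity up to the boundary and absolute continuity for $3\le m<\dim_{\mathbb R}\mathcal M_1$.

More is known in special cases. The distribution is piecewise analytic with finitely many pieces and has a quadratic tail for Veech surfaces [KSW] and for doubled slit tori [Sa]. Piecewise analyticity for $\mathcal H(2)$ follows from [Wo]. Fu and Sanchez also report that their reference [BS26] proves non-exponentiality in genus two by studying the tail. I have not seen that work, and it may overlap with the genus-two case of Theorem A(3).

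### New results

**Theorem A.** *Let $\mu$ be any ergodic $\mathrm{SL}(2,\mathbb R)$-invariant probability measure.*

1. *$G$ is $C^1$ on $(0,\infty)$, and $f=G'$ is bounded. For every $J$ and all $\mathbf t,\mathbf t'\in[0,\infty)^m$,*
$$|G_J(\mathbf t)-G_J(\mathbf t')|\le\|f\|_\infty\sum_j|t_j-t_j'|.$$
2. *$P_J$ is absolutely continuous if and only if $m\le2$. For every $J$, it gives positive mass to a set of Hausdorff dimension at most $2$.*
3. *There is $c_\mu\in(0,\infty)$ such that*
$$1-G(t)\sim c_\mu\,t^{-r-1}\qquad(t\to\infty).$$
4. *If $\mathcal M_1$ is not a closed orbit, then $G(t)\asymp t$ as $t\to0$, and every $G_J$ is positive on $(0,\infty)^m$.*
5. *$G_J$ is the limiting joint gap distribution of $\mu$-almost every surface, without hypothesis $(*)$.*

Parts (1) and (2) answer the two questions of [FS]. By (3), $G$ is never exponential, and its moment of order $k>0$ is finite exactly when $k<r+1$. The introduction of [ACL] describes the tail for typical surfaces as quadratic; by (3), this is so only in rank one. Part (5) is a routine application of Nevo's ergodic theorem.

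**Theorem B.** *Let $\mu$ be the Masur–Veech measure on any component of any stratum in genus $g$. Then $f$ is real analytic outside a finite set. It extends continuously to $0$ with $f(0)>0$, and $f(t)\sim(g+1)c_\mu t^{-g-2}$ as $t\to\infty$.*

I do not prove piecewise analyticity for general $\mu$. The proof of Theorem A(1) also strengthens the one-gap case of the large genus limit in [FS, Theorem 4].

**Corollary C.** *In the principal stratum, the law of $g^2$ times a gap converges in total variation to the exponential law of rate $8$ as $g\to\infty$.*

## 2. Preliminaries

Let $\Sigma\subset X$ be the set of zeros of $\omega$. Write the periods of $\omega$ as $(x,y)\in H^1(X,\Sigma;\mathbb R)^2$. The area is the intersection pairing $\langle x,y\rangle$. Local statements are made in orbifold charts.

By [EMi], $\mathcal M=\mathbb R_{>0}\mathcal M_1$ is locally a finite union of *branches* $V\times V$, where $V\subset H^1(X,\Sigma;\mathbb R)$ has fixed dimension $d$. The measure $\mu$ has a smooth positive density on the unit-area part of each branch. The points lying on only one branch form an open invariant set of full measure. A branch continues along any path in the stratum whose periods stay in $V\times V$.

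The pairing restricted to $V$ has rank $2r$. By [AEM], this $r$ is the rank in the sense of [Wr]. We have $d=2$ exactly when $\mathcal M_1$ is a closed orbit. Saddle connections are *independent* if they define linearly independent functionals on $V$. Non-parallel saddle connections are independent.

A vector of $\Lambda_\omega$ is *reduced* if it is the shortest on its ray. Let $\operatorname{sys}(\omega)$ be the length of the shortest saddle connection. We use the following results.

**(F1)** (Siegel–Veech formula; [EMa], [FS, §3.1].) The expected number of reduced vectors in a Borel set $B\subset\mathbb R^2$ is $2\lambda\operatorname{Leb}(B)$.

**(F2)** [EMa, Theorem 5.1]. For $\delta>0$ there are $C,L_0>0$ such that, for $L<L_0$, a unit-area surface in the stratum has at most $C(L/\operatorname{sys}\omega)^{1+\delta}$ saddle connections of length at most $L$.

**(F3)** [Do]. The set of surfaces with independent saddle connections of lengths at most $\epsilon_1,\dots,\epsilon_k$ has $\mu$-measure $O(\epsilon_1^2\cdots\epsilon_k^2)$.

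**(F4)** [Wr, Theorem 1.1]. Multiplying the heights of all horizontal cylinders of a surface in $\mathcal M$ by a common positive factor gives a surface in $\mathcal M$.

**(F5)** [Wr, §8], [AW, Lemma 7.10]. At a horizontally periodic surface, the *twist space* $W\subset V$ consists of the classes vanishing on all horizontal saddle connections. Some horizontally periodic surface in $\mathcal M_1$ has a branch with $\dim W=d-r$.

We also use two elementary facts.

**(E1)** Saddle connections persist under small deformations. Conversely, suppose $\omega_n\to\omega$ and $\gamma_n$ are saddle connections of $\omega_n$ of bounded length. Along a subsequence, their class is constant and is represented on $\omega$ by a concatenation of saddle connections all pointing in the same direction.

**(E2)** Let $D\subset\mathbb R^2$ be open and convex, with $0\in\partial D$. Fix an angular sector at a zero that develops onto the cone spanned by $D$. Suppose no saddle connection issuing in this sector has holonomy in $D$. Then following rays defines a local translation $D\to X\setminus\Sigma$, which extends continuously to $\overline D$. We call local translations *immersions*. Two immersions of a connected open set that agree at one point agree everywhere.

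Finally, let $p(t)$ be the probability that $\xi\cap(0,t)=\varnothing$. By invariance, $p(t)$ is the probability that $\Lambda_\omega$ misses any given open triangle of area $t/2$ with a vertex at $0$. Applying the Palm formula to the last point of $\xi$ in $(0,t)$ gives
$$1-p(t)=\lambda\int_0^t(1-G(u))\,du. \tag{2}$$

## 3. A formula for the density

Fu and Sanchez bound the number of gaps created along the geodesic flow. We replace their bound by an identity.

Let $v$ be reduced, with $v_x>0$. Consider the distances from $s(v)$ to its left and right neighbours in the set $\{s(u):u\in\Lambda_\omega,\ 0<u_x<v_x\}$. Let $a(v),b(v)\in(0,\infty]$ be these distances multiplied by $v_x^2$.

The lower triangular matrices in $\mathrm{SL}(2,\mathbb R)$ with positive diagonal preserve these marks. They also act transitively on the right half-plane, preserving area. By (F1), the triples $(v,a(v),b(v))$ therefore have intensity measure $2\lambda\operatorname{Leb}\otimes Q$ for some probability measure $Q$. Set
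$$\Phi(t)=Q(a\le t)+Q(b\le t)-Q(a+b\le t).$$

**Proposition 1.** *The function $\Phi$ is continuous on $(0,\infty)$, and*
$$tG(t)=\int_0^t\Phi(u)\,du. \tag{3}$$
*Consequently $G$ is $C^1$ on $(0,\infty)$, and $f(t)\le4G(2t)/t$.*

*Proof.* Fix $t>0$. If one of $a(v)$, $b(v)$, $a(v)+b(v)$ equals $t$, then there are non-parallel $u,u'\in\Lambda_\omega$ with
$$v_x^2\det(u,u')=t\,u_xu'_x .$$
Rotate the three vectors by an angle $\theta$. As quadratic forms in $(\cos\theta,\sin\theta)$, the left side is semidefinite and the right side is indefinite. So equality holds for only finitely many $\theta$.

There are countably many triples, and $\mu$ is rotation invariant. Hence this event is null, and $\Phi$ is continuous. In the same way, distinct holonomy vectors almost surely have distinct first coordinates.

Now take the reduced vectors with $0<v_x<1$ and $s(v)\in[0,L]$. Insert their slopes one at a time, in increasing order of $v_x$, and track the number of gaps of size at most $t$. If $s(v)\in[t,L-t]$, the insertion changes this number by
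$$\mathbf 1_{a(v)\le tv_x^2}+\mathbf 1_{b(v)\le tv_x^2}-\mathbf 1_{a(v)+b(v)\le tv_x^2}.$$
Each other insertion changes it by at most $2$, and the expected number of such insertions is $2\lambda t$. Since $dx\,dy=x\,dx\,ds$, taking expectations gives
$$\lambda L\,G(t)=2\lambda L\int_0^1\Phi(tx^2)\,x\,dx+O_t(1).$$
Letting $L\to\infty$ proves (3). Thus $f=(\Phi-G)/t$ is continuous.

The function $\Psi(t)=Q(\min(a,b)\le t)$ is nondecreasing, and $\Psi\le\Phi\le2\Psi$. Therefore
$$G(2t)\ge\frac1{2t}\int_t^{2t}\Psi(u)\,du\ge\frac{\Phi(t)}4\ge\frac{tf(t)}4.\qquad\square$$

*Proof of Corollary C.* Let $G_g,\Phi_g$ be the functions for the principal stratum in genus $g$, evaluated at $t/g^2$. They satisfy (3). By [FS, Theorem 4], $G_g(t)\to1-e^{-8t}$.

Each $\Phi_g$ is a signed sum of three monotone functions with values in $[0,1]$. By Helly's theorem, every subsequence has a further subsequence converging pointwise and boundedly. By (3), the limit is almost everywhere the derivative of $t(1-e^{-8t})$. Along that subsequence,
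$$G_g'=(\Phi_g-G_g)/t\to8e^{-8t}$$
almost everywhere. Scheffé's lemma gives convergence in $L^1$. $\square$

## 4. Small gaps

*Proof of Theorem A(1).* We first show that $G(t)=O(t)$. It suffices to treat small $t$. Let $N=\#(\xi\cap(0,2t))$. By (1),
$$\lambda t\,G(t)\le\int N\,\mathbf 1_{N\ge2}\,d\mu .$$
By invariance, we may instead let $N$ count the reduced vectors in $\{0<y<x<\sqrt{2t}\}$. These have length at most $\epsilon=2\sqrt t$.

For $k\ge0$, consider the event that $N\ge2$ and $2^{-k-1}\epsilon<\operatorname{sys}\omega\le2^{-k}\epsilon$. On this event, some saddle connection of length at most $\epsilon$ is not parallel to a shortest one. By (F3), the event has measure $O(4^{-k}\epsilon^4)$. By (F2), $N=O(2^{3k/2})$ on it. Summing over $k$ gives $tG(t)=O(\epsilon^4)=O(t^2)$.

By Proposition 1, $f$ is bounded. The Lipschitz estimate follows from
$$|G_J(\mathbf t)-G_J(\mathbf t')|\le\sum_j|G(t_j)-G(t_j')|.\qquad\square$$

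*Proof of Theorem A(4).* Here $d\ge3$ and $d\ge2r$, so $d-r\ge2$. Take the surface $(x,y)$ of (F5). For each horizontal cylinder, choose a saddle connection $\beta_i$ crossing it upward. An element of $W$ is determined by its values on the $\beta_i$, and $y\in W$. Choose $\eta\in W\setminus\mathbb Ry$. After subtracting a multiple of $y$, we may assume $\langle x,\eta\rangle=0$.

*The lower bound for $G$.* The surfaces $(x+u\eta,y)$, $u\in\mathbb R$, are obtained by shearing the cylinders. They lie in $\mathcal M_1$, and the $\beta_i$ remain saddle connections. Choose $i,j$ with $\eta(\beta_i)/y(\beta_i)\ne\eta(\beta_j)/y(\beta_j)$. The determinant $F$ of the holonomies of $\beta_i,\beta_j$ is a nonconstant affine function of $u$. So there is a point of a unit-area branch where $F=0$ and $dF\ne0$.

Use $\mathrm{SL}(2,\mathbb R)$ to move both holonomies into $\{0<y<x<1\}$. In a small fixed neighbourhood, the set where the two slopes are distinct and differ by at most $t$ has measure at least $ct$ for small $t$. On this set $\xi$ has a gap of size at most $t$ inside $(0,1)$. By (1), $\lambda G(t)\ge ct$.

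*Positivity.* The deformation $(x,y+u\eta)$ changes the cylinder heights linearly and preserves total area. Some height decreases, and the deformation exists until a height reaches zero. Thus $\mathcal M_1$ contains surfaces with a cylinder of arbitrarily small area $A$.

Let $w$ be the holonomy of its core and $v$ that of a saddle connection crossing it. The holonomy vectors $v+w,\dots,v+kw$ have distinct directions. They lie inside the triangle with vertices $0$, $2v$, $2v+2(k+1)w$, which has area $2(k+1)A$. This is an open condition.

Hence, for all $k$ and all $t>0$, the process $\xi$ has at least $k$ points in $(0,t)$ with positive probability. Taking $k=2\max_{j\in J}|j|+2$ and applying (1) gives $G_J(t,\dots,t)>0$. $\square$

## 5. The tail

We show that a large empty triangle forces $r$ independent short saddle connections. We then compute the main term near horizontally periodic surfaces.

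**Lemma 2.** *Let $\mathcal E$ be a set of edges of a triangulation of $\omega\in\mathcal M$ by saddle connections. If every triangle has a side in $\mathcal E$, then $\mathcal E$ contains $r$ independent saddle connections, for any branch $V$.*

*Proof.* Represent relative cohomology classes by closed one-forms that are constant on each triangle. If two classes vanish on $\mathcal E$, their wedge product is zero on every triangle. So the annihilator of $\mathcal E$ in $V$ is isotropic. An isotropic subspace for an alternating form of rank $2r$ has codimension at least $r$. $\square$

**Lemma 3.** *Let $L\ge12$. Suppose $\omega$ has unit area and $\Lambda_\omega$ misses $\{|x|<y<L\}$. Then every triangle of a Delaunay triangulation has a side of length at most $108/L$.*

*Proof.* Let $\rho(z)$ be the distance from $z$ to $\Sigma$. Cylinders below are open and maximal.

*Step 1: if $\rho(z)\ge R\ge2$, then $z$ lies in a cylinder of circumference at most $1/R$.* This argument is from [MS]. Let $\phi$ be the immersion of the disc of radius $R$ centred at $z$. It is not injective on the unit disc, which has area $\pi>1$. So for some $w$ with $0<|w|<2$, we have $\phi(u+w)=\phi(u)$ wherever both sides are defined.

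Lines parallel to $w$ at distance less than $\sqrt{R^2-1}$ from the centre therefore give regular closed geodesics. Thus $z$ lies in a cylinder of height at least $2\sqrt{R^2-1}\ge R$ and area at most $1$.

*Step 2: if $\rho(z)>54/L$, then $z$ lies in a cylinder of circumference at most $6/L$.* Write $\rho_0=\rho(z)$. By Step 1, we may assume $\rho_0<L/6$.

Call a direction *steep* if it is within $\pi/8$ of the upward or downward vertical. We have $\Lambda_\omega=-\Lambda_\omega$ and $\sin(\pi/8)>1/3$. By (E2), every steep unit-speed ray $\gamma$ from a zero satisfies
$$\rho(\gamma(u))\ge u/3\qquad(0<u\le L/2). \tag{4}$$

The immersed disc of radius $\rho_0$ about $z$ has a zero on its boundary. From that zero, take a steep ray $\gamma$ at angle at most $3\pi/8$ to the inward normal. Since $\cos(3\pi/8)>1/3$, the point $z'=\gamma(\rho_0/3)$ lies in the disc, within $\sqrt8\,\rho_0/3$ of its centre.

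Join $z$ to $z'$ by a segment in the disc, and then follow $\gamma$ to $\gamma(L/2)$. Using (4), we have $\rho\ge\rho_0/18>3/L$ along this whole path. By (4) and Step 1, its endpoint lies in a cylinder of circumference at most $6/L$. On the boundary of that cylinder, $\rho\le3/L$. The path never meets the boundary, so $z$ lies in the cylinder.

*Step 3.* A Delaunay triangle is inscribed in an immersed disc, with some centre $z$ and radius $\rho(z)$ [MS, §4]. If $\rho(z)\le54/L$, we are done.

Otherwise, develop the cylinder from Step 2 to an open strip containing the centre. The vertices of the triangle lie outside this strip, hence in at most two caps of the closed disc. Each cap is smaller than a half-disc. Its open chord runs along the boundary of the cylinder without meeting a zero, so it has length at most $6/L$. Thus each cap has diameter at most $6/L$. Two of the three vertices lie in the same cap. $\square$

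Let $E_\epsilon\subset\mathcal M_1$ be the set of surfaces with no holonomy vector in $\{\epsilon|x|<y<1\}$. Then $\mu(E_\epsilon)=p(2/\epsilon)$. These sets are closed, and they decrease as $\epsilon\downarrow0$.

**Lemma 4.** *For $0<\delta<1$ and small $\epsilon$, we have $\mu(E_\epsilon\cap\{\operatorname{sys}<\delta\})\le C\delta^2\epsilon^r$, where $C$ depends only on $\mu$.*

*Proof.* On a surface in this set, a shortest saddle connection $\gamma$ satisfies $|y(\gamma)|\le\epsilon|x(\gamma)|\le\epsilon\delta$. Apply $\operatorname{diag}(\epsilon^{1/2},\epsilon^{-1/2})$. Then $\gamma$ has length at most $2\delta\sqrt\epsilon$, and Lemma 3 applies with $L=\epsilon^{-1/2}$.

By Lemma 2, there are $r$ independent saddle connections of length at most $108\sqrt\epsilon$. Since $\gamma$ is a nonzero functional on $V$, it forms an independent family with some $r-1$ of them. Now apply (F3). $\square$

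**Lemma 5.** *Every surface in $\bigcap_\epsilon E_\epsilon$ is horizontally periodic.*

*Proof.* Such a surface has no holonomy vector in $S=\mathbb R\times(0,1)$. By (E2), each upper half-plane sector at a zero gives an immersion $\phi:S\to X\setminus\Sigma$ whose extension has $\phi(0)\in\Sigma$.

Since $S$ has infinite area, $\phi(u+w)=\phi(u)$ on $S\cap(S-w)$ for some $w\ne0$ with $0\le w_y<1$. Letting $u\to0$ gives $\phi(w)\in\Sigma$. Hence $w_y=0$, and $\phi(\pm w)\in\Sigma$. So every horizontal separatrix is a saddle connection. $\square$

**Lemma 6.** *Let $\omega_0\in\mathcal M_1$ be horizontally periodic. Fix a branch $V$, and let $q$ be the codimension of its twist space $W$. Then $q\ge r$. For continuous $\varphi$ supported in a small neighbourhood of $\omega_0$ in the unit-area branch,*
$$\lim_{\epsilon\to0}\epsilon^{-q}\int_{E_\epsilon}\varphi\,d\mu$$
*exists and is finite. It is positive if $\varphi\ge0$, $\varphi(\omega_0)>0$, and all horizontal cylinders of $\omega_0$ have height greater than $1$.*

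*Proof.* Let $\gamma_j$ be the horizontal saddle connections and $\alpha_i$ the cylinder cores, all oriented rightward. Let $\beta_i$ cross the $i$th cylinder upward. Triangulate the cylinders so that each triangle has a horizontal side. Lemma 2 gives $q\ge r$. Choose the neighbourhood so that this triangulation persists, with $x(\gamma_j)>0$ and $|y(\gamma_j)|<1$.

Write $V=W\oplus W'$ and $Z=\{(x,w)\in V\times W:\langle x,w\rangle=1\}$. For $z=(x,w)\in Z$ and $b\in W'$, put
$$\omega(z,b)=\left(\frac{x}{\langle x,w+b\rangle},\ w+b\right).$$
These are coordinates on the unit-area branch near $\omega_0$. In them, $d\mu=\psi(z,b)\,dz\,db$ with $\psi$ smooth and positive. Substitute $b=\epsilon a$, so that $db=\epsilon^q\,da$.

On $E_\epsilon$, each $\gamma_j$ has slope at most $\epsilon$ in absolute value. The $\gamma_j$ span the dual of $W'$, so this confines $a$ to a bounded set independent of $\epsilon$.

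We claim that, for almost every $(z,a)$, the indicator of $\omega(z,\epsilon a)\in E_\epsilon$ converges to the indicator of the two conditions
$$|a(\gamma_j)|<x(\gamma_j)\quad\text{for all }j, \tag{5}$$
$$w(\beta_i)>1+|\nu_i|\quad\text{for all }i,\qquad\text{where }\nu_i=a(\alpha_i)/x(\alpha_i). \tag{6}$$
Each $\gamma_j$ and each $\alpha_i$ is a nonzero functional on $W'$, so the cases of equality form a null set. If an inequality in (5) is strictly reversed, then $\omega(z,\epsilon a)\notin E_\epsilon$ for small $\epsilon$.

Assume (5), and apply $\operatorname{diag}(\epsilon,1)$ to $\omega(z,\epsilon a)$. In the new coordinates $(X,Y)$, the forbidden triangle is $\{|X|<Y<1\}$. The $\gamma_j$ cut the surface into annuli. For small $\epsilon$, the universal cover of the $i$th annulus develops onto the region between two periodic polygonal graphs, all of whose slopes lie in $(-1,1)$.

Place any lower vertex at the origin. The upper vertices form finitely many orbits under translation by $\epsilon\,(x(\alpha_i)+O(\epsilon),\,a(\alpha_i))$, with representatives at $(0,w(\beta_i))+O(\epsilon)$. So the upper graph converges locally uniformly to the line
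$$Y=w(\beta_i)+\nu_iX,$$
and its vertices become dense in that line.

A ray from a zero with direction in $\{|X|<Y\}$ starts at a lower vertex of some annulus. It stays inside that annulus until it reaches the upper graph. Conversely, every upper vertex in this cone is the endpoint of a saddle connection from the origin. Hence the least $Y$-coordinate of a holonomy vector in the cone converges to
$$\min_i\frac{w(\beta_i)}{1+|\nu_i|}.$$
This proves the claim.

By dominated convergence, the limit in the lemma equals
$$\int_Z\varphi(z)\,\psi(z,0)\operatorname{vol}\{a\in W':\text{(5) and (6) hold}\}\,dz.$$
If all heights exceed $1$, then (5) and (6) hold for $z$ near $\omega_0$ and small $a$. This gives positivity. $\square$

*Proof of Theorem A(3).* Fix $\delta\in(0,1)$. Choose $\chi\in C_c(\mathcal M_1)$ with $0\le\chi\le1$ and $\chi=1$ on the compact set $\{\operatorname{sys}\ge\delta\}$.

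By Lemma 5, a surface that is not horizontally periodic has a neighbourhood disjoint from $E_\epsilon$ for small $\epsilon$. Lemma 6 and a finite partition of unity then show that $\epsilon^{-r}\int_{E_\epsilon}\chi\,d\mu$ has a finite limit. By Lemma 4, this quantity differs from $\epsilon^{-r}\mu(E_\epsilon)$ by at most $C\delta^2$. Since $\delta$ is arbitrary, $\epsilon^{-r}\mu(E_\epsilon)$ has a finite limit.

Take the surface of (F5), for which $q=r$, and apply a diagonal matrix making all its heights greater than $1$. Lemma 6 shows that the limit is positive.

Thus $p(t)\sim C_0t^{-r}$ with $C_0>0$. By (2), $-p'=\lambda(1-G)$ is monotone. The monotone density theorem allows us to differentiate the asymptotic, giving
$$1-G(t)\sim(rC_0/\lambda)\,t^{-r-1}.\qquad\square$$

## 6. Three gaps never have a density

*Proof of Theorem A(2).* Absolute continuity for $m\le2$ is proved for all $\mu$ in [FS, §5.2]. It remains to find a set of dimension at most $2$ with positive $P_J$-mass. Put $k=2\max_{j\in J}|j|+2$.

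*Step 1: a generic surface with a horizontal cylinder.* Choose $\omega=(x,y)\in\mathcal M$ lying on only one branch $V$. Every surface has a cylinder [Ma], so after a rotation we may assume that $\omega$ has a horizontal cylinder, with core $\alpha$.

Perturb $y$ inside $V\cap\ker\alpha$, avoiding countably many proper subspaces. The cylinder persists and stays horizontal, and we obtain
$$\gamma\in H_1(X,\Sigma;\mathbb Z),\ \ y(\gamma)=0\quad\Longrightarrow\quad\gamma\in\mathbb R\alpha\ \text{ in }V^*. \tag{7}$$

Let $h$ be the least height of a horizontal cylinder, and let $\beta$ cross such a cylinder upward. Choose $h'\in(h,2h)$ smaller than every cylinder height different from $h$. Let $\Pi\subset V^*$ be the plane spanned by $\alpha$ and $\beta$.

*Step 2: shrinking the cylinders.* For $0<\epsilon\le1$, let $\omega_\epsilon$ be obtained by multiplying the heights of all horizontal cylinders by $\epsilon$. By (F4), its periods lie in $V\times V$ for $\epsilon$ near $1$. They are affine in $\epsilon$, so the whole path lies on the branch $V$.

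Let $T$ be the closed triangle with vertices $0$ and $(\pm K,\epsilon h')$. Fix $K$, independently of $\epsilon$, so large that the interior of $T$ contains $k$ distinct holonomies of saddle connections crossing the chosen cylinder once. These have distinct directions.

We claim that, for small $\epsilon$, every saddle connection $\gamma$ of $\omega_\epsilon$ with holonomy in $T$ has its class in $\Pi$.

Pull $\gamma$ back to a path on $\omega$. This path is monotone in both coordinates, and it crosses completely each horizontal cylinder that it enters. Let $A$ and $B$ be its vertical variations inside and outside the cylinders. Then
$$0<\epsilon A+B\le\epsilon h'.$$
Since $A$ is a sum of cylinder heights, $A\in\{0,h\}$. The path has length at most $K+h'$, so its class belongs to a finite set independent of $\epsilon$. Hence $B=y(\gamma)-A$ also belongs to a finite set independent of $\epsilon$.

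As $0\le B\le\epsilon h'$, small $\epsilon$ forces $B=0$ and $A=h$. Thus $y(\gamma-\beta)=0$, and (7) proves the claim. Fix such an $\epsilon$.

*Step 3: perturbation.* The claim also holds on all surfaces near $\omega_\epsilon$ in the branch. Otherwise, (E1) would give a class outside $\Pi$ that is a sum of equally directed saddle connections of $\omega_\epsilon$, with total holonomy in $T$. Each summand has holonomy in $T$ and so lies in $\Pi$, a contradiction. The $k$ distinct directions in the interior of $T$ also persist.

Apply an element of $\mathrm{GL}^+(2,\mathbb R)$ so that the surface has area one and $T=\{0\le x\le1,\ 0\le y\le\ell x\}$ for some $\ell$. On a set of positive measure, $\xi\cap(0,\ell)$ then has at least $k$ points, all of the form $s(Mc_\gamma)$. Here $M\in\mathrm{GL}(2,\mathbb R)$ has the holonomies of $\alpha,\beta$ as its columns. The vector $c_\gamma$ gives the coordinates of an integral class $\gamma\in\Pi$ in the basis $\alpha,\beta$.

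Differences of these slopes do not change when $M$ is multiplied on the left by a scalar or by a lower unipotent matrix. They are therefore smooth functions on open subsets of a two-dimensional quotient of $\mathrm{GL}(2,\mathbb R)$.

There are countably many choices of classes. So all $m$-tuples of such differences lie in a fixed $\sigma$-compact set $S\subset\mathbb R^m$ of Hausdorff dimension at most $2$. By (1) and the choice of $k$, $P_J(S)>0$. For $m\ge3$, the set $S$ is Lebesgue null. $\square$

## 7. Piecewise analyticity

We adapt to translation surfaces Chew's Delaunay triangulation for a triangular distance [Ch]. Its description in the plane by nearest neighbours in three cones is due to Bonichon, Gavoille, Hanusse and Ilcinkas [BGHI].

Put $\ell_1=x$, $\ell_2=-y$ and $\ell_3=y-x$, so that $\ell_1+\ell_2+\ell_3=0$. For $\{i,j,k\}=\{1,2,3\}$, let $K_i=\{\ell_j<0,\ \ell_k<0\}$. In particular, $K_1=\{0<y<x\}$.

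A *sector of type $i$* is an angular sector at a zero that develops onto $K_i$. A surface is *generic* if no saddle connection has holonomy in any $\ker\ell_i$. Almost every surface is generic.

Every sector contains a saddle connection, since otherwise (E2) would give points arbitrarily far from $\Sigma$. For a sector $\sigma$ of type $i$, let $e_\sigma$ be a saddle connection issuing in $\sigma$ that minimizes $\ell_i$.

**Lemma 7.** *A generic surface has exactly one triangulation by saddle connections in which an edge issues in every sector. Its edges are the $e_\sigma$.*

*Proof.* By (E2), the interior of the triangle
$$T_\sigma=\{\ell_i\le\ell_i(e_\sigma),\ \ell_j\le0,\ \ell_k\le0\}$$
immerses. By genericity, no side contains two points mapping to zeros. So the only points of $T_\sigma$ mapping to zeros are the endpoints $0$ and $P$ of $e_\sigma$. In particular, $e_\sigma$ is unique.

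*Existence.* Suppose two of these saddle connections, $e$ and $e'$, cross. Develop their triangles from the crossing point, as $T=\bigcap_i\{\ell_i\le a_i\}$ and $T'=\bigcap_i\{\ell_i\le a_i'\}$. The two maps to the surface agree on $T\cap T'$. Hence the endpoints of $e$ lie outside $T'$, and those of $e'$ lie outside $T$.

One of the disjoint sets $\{i:a_i>a_i'\}$ and $\{i:a_i'>a_i\}$ has at most one element, say the first. Then $T\setminus T'$ is convex. It contains both endpoints of $e$, so it contains the crossing point. But that point lies in $T'$, a contradiction.

The six cones $\pm K_i$ are disjoint, so different sectors give different unoriented saddle connections. There are $3(2g-2+|\Sigma|)$ sectors, which is the number of edges of any triangulation with vertex set $\Sigma$. Every non-crossing family of saddle connections extends to a triangulation. So the $e_\sigma$ already form one.

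*Uniqueness.* Suppose a triangulation has an edge in every sector, and has an edge $e\ne e_\sigma$ issuing in a sector $\sigma$ of type $i$. Then $e$ runs across $T_\sigma$ from $0$ to a point of the opposite side other than $P$.

At $P$, a sector of type $j$ and a sector of type $k$ point into $T_\sigma$. Edges in these sectors run across $T_\sigma$ to the sides $\{\ell_j=0\}$ and $\{\ell_k=0\}$ respectively, reaching them away from $0$. One of these two edges crosses $e$, which is impossible. $\square$

*Proof of Theorem B.* There are finitely many combinatorial types $\tau$ of triangulation with vertex set $\Sigma$. For each, consider the period vectors for which all triangles are positively oriented and no edge lies in any $\ker\ell_i$. They form an open semialgebraic set, which has finitely many connected components, each semialgebraic.

On each component, the cone angles and the component of the stratum are constant. So is the property that every sector contains an edge. Let $C_\tau$ be the union of the components that have this property and give surfaces in $\mathcal M$.

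By Lemma 7, almost every surface in $\mathcal M$ arises from exactly one $C_\tau$. Its preimages form an orbit of the finite group $\operatorname{Aut}(\tau)$. This group acts linearly, so almost all its orbits have the same size.

Again by Lemma 7, a generic surface has no holonomy vector in $\{0<y<x<\sqrt t\}$ exactly when every edge with holonomy in $K_1$ has $x\ge\sqrt t$. The cone definition of Masur–Veech measure now gives
$$p(t)=\sum_\tau c_\tau\operatorname{vol}\left\{(x,y)\in C_\tau:\ \begin{array}{l}\langle x,y\rangle\le1,\ \text{ and }\ x(e)^2\ge t\langle x,y\rangle\\ \text{for each edge $e$ with holonomy in }K_1\end{array}\right\}$$
with constants $c_\tau>0$. This is a finite sum of finite volumes of semialgebraic families.

By the theorem of Comte, Lion and Rolin [CLR], such a volume is a polynomial in globally subanalytic functions of $t$ and logarithms of positive globally subanalytic functions of $t$. A globally subanalytic function of one variable is analytic outside a finite set. Hence so are $p$ and, by (2), $f=p''/\lambda$.

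Moreover, $f$ is definable in the o-minimal structure $\mathbb R_{\mathrm{an},\exp}$ [DM]. It is therefore monotone near $0$ and near $\infty$. So $f(0^+)$ exists and equals $\lim_{t\to0}G(t)/t$, which is finite and positive by Theorem A(4). At infinity, Theorem A(3) and the monotone density theorem give $f(t)\sim(g+1)c_\mu t^{-g-2}$. $\square$

## 8. Removing the equidistribution hypothesis

*Proof of Theorem A(5).* In [FS, §4.2], hypothesis $(*)$ is used only to obtain the following statement. For almost every $\omega$, the directions of saddle connections of length at most $R$, seen from a uniform angle $\theta$ and rescaled by $R^2$, converge in distribution to $\xi$. We prove this directly.

Let $k_\theta$ denote rotation by $\theta$, and put $\omega_{R,\theta}=\operatorname{diag}(R^{-1},R)\,k_{-\theta}\,\omega$. Nevo's theorem [Ne, Theorem 1.1] applies to any ergodic $\mu$ and any $\mathrm{SO}(2)$-finite $\varphi\in L^2(\mu)$. It says that the averages of $\varphi(\omega_{R,\theta})$ over $\theta$, smoothed in $\log R$ by any bump function, converge almost surely to $\int\varphi\,d\mu$.

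For $\varphi\in C_c(\mathcal M_1)$, these averages are uniformly continuous in $\log R$, so the smoothing can be removed. The $\mathrm{SO}(2)$-finite functions are uniformly dense in $C_c(\mathcal M_1)$. Using a countable dense family, we conclude that the law of $\omega_{R,\theta}$ converges weakly to $\mu$ for almost every $\omega$.

Call $\omega'\in\mathcal M_1$ *good* if it satisfies three conditions:

- it lies on only one branch $V$;
- its parallel saddle connections are proportional in $V^*$;
- none of its holonomy vectors has first coordinate $1$.

Almost every surface is good. For the second condition, note that the determinant of the holonomies of two non-proportional classes is a nonzero homogeneous polynomial on $V\times V$.

By (E1), on surfaces of $\mathcal M_1$ near a good $\omega'$, every holonomy vector of bounded length is a multiple, by a factor at least $1$, of the continuation of a reduced vector of $\omega'$. So the set of reduced vectors varies continuously at $\omega'$.

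On any bounded interval, for large $R$, the rescaled direction process equals $\Xi_R(\omega_{R,\theta})$, where
$$\Xi_R(\omega')=\{R^2\arctan(s(v)/R^2):\ v\in\Lambda_{\omega'}\text{ reduced},\ v_x>0,\ v_x^2+R^{-4}v_y^2\le1\}.$$
If $\omega'_R\to\omega'$ in $\mathcal M_1$ and $\omega'$ is good, then $\Xi_R(\omega'_R)\to\xi(\omega')$ vaguely. The extended continuous mapping theorem gives the required convergence in distribution. $\square$
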